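\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Nef cones of Hilbert schemes of points on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y^{[n]}$ be the Hilbert scheme of $n$ points on a smooth rational surface $Y$. Suppose that $-K_Y$ is pseudoeffective and $n\ge 3$, or that $|-K_Y|$ is nonempty and $n\ge2$. We prove that (1) the nef cone of $Y^{[n]}$ is cut out by the Hilbert--Chow wall and one explicit inequality for each curve in $Y$; and (2) the cone conjecture for the nef effective cone passes from $Y$ to $Y^{[n]}$. This proves the nef cone conjecture of Morrison, Kawamata and Totaro for the Hilbert schemes of $n\ge 3$ points on all smooth rational klt Calabi--Yau surface pairs. It also proves the analogous statements for log Calabi--Yau surfaces, for all $n$. For an arbitrary rational surface and $n\ge3$, we determine the nef cone over the half-space $K_Y\cdot L\le 0$.
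\end{abstract}

\maketitle

\section{Introduction}

For a smooth complex projective surface $Y$, the Hilbert scheme $Y^{[n]}$ of subschemes of length $n\geq 2$ is a smooth projective variety of dimension $2n$. If $Y$ is rational, every divisor class on $Y^{[n]}$ has the form $L_n-x\delta$. Here $L_n$ is induced by a class $L$ on $Y$, and $2\delta$ is the divisor of nonreduced subschemes. A basic problem is to decide which of these classes are nef.

The answer is known for $\PP^2$ (Li--Qin--Zhang \cite{LQZ03}), for Hirzebruch surfaces and del Pezzo surfaces of degree at least two (Bertram--Coskun \cite{BC13}), for del Pezzo surfaces of degree one (Bolognese et al.\ \cite{B+16}), and for a general rational elliptic surface (Kopper \cite{Ko21}). The paper \cite{B+16} also constructs extremal nef classes for any regular surface, when $n$ is large with respect to a fixed polarization. To our knowledge, the problem has been open for anticanonical rational surfaces in general. These surfaces have unbounded Picard number and often contain infinitely many negative curves.

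We solve the problem for all of them, and for many other surfaces. A \emph{curve} will always be reduced and irreducible. Our main result is the following (see Theorem \ref{thm:nef}).

\begin{theorem}\label{thm:main}
Let $Y$ be a smooth projective rational surface and $L\in N^1(Y)$ a real class. Assume that $n\ge3$ and $K_Y\cdot L\le0$, or that $n=2$ and $K_Y\cdot L\le-2$. Then $L_n-\delta$ is nef if and only if
\begin{enumerate}
\item[(A)] $L\cdot C\ge n-1$ for every smooth rational curve $C\subset Y$;\item[(B)] $L\cdot C\ge n$ for every other curve $C\subset Y$.
\end{enumerate}
The assumption on $K_Y\cdot L$ may be omitted if
\begin{equation}\label{eq:hyp}
\text{$-K_Y$ is pseudoeffective and $n\geq 3$,}\qquad\text{or}\qquad\text{$|-K_Y|\neq\emptyset$ and $n\geq 2$.}
\end{equation}
In these cases, therefore, {\rm (A)} and {\rm (B)} determine the whole nef cone of $Y^{[n]}$.
\end{theorem}

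No genericity is assumed, and $n$ need not be large. The case $n=2$ does require a stronger hypothesis than the others (Remark \ref{rem:sharp}).

The cone conjecture (\cite{M93}, \cite{K97}, \cite{T10}) predicts that the automorphism group of a klt Calabi--Yau pair has a rational polyhedral fundamental domain in the nef effective cone $\Nef^e$. Totaro \cite{T10} proved it for surfaces, and J.~Li \cite{Li22} proved two versions of it for log Calabi--Yau surfaces with singular boundary. Kopper \cite{Ko21} proved it for the Hilbert schemes of a general rational elliptic surface. Theorem \ref{thm:main} carries the theorems of Totaro and Li to higher dimensions.

\begin{theorem}\label{thm:cone}
Each of the following actions has a rational polyhedral fundamental domain.
\begin{enumerate}
\item The action of $\Aut(Y^{[n]},\Delta_n)$ on $\Nef^e(Y^{[n]})$, where $(Y,\Delta)$ is a klt Calabi--Yau pair, $Y$ is a smooth rational surface, and $n\ge3$. We may take $n=2$ if $|-K_Y|\ne\emptyset$.
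\item The action of $\Aut(Y^{[n]},D_n)$ on $\Nef^e(Y^{[n]})$, where $(Y,D)$ is a log Calabi--Yau surface with split mixed Hodge structure and $n\ge2$.
\item The action of the monodromy group $\Adm$ of $(Y,D)$ on $\Nef^e(Y^{[n]})$, where $(Y,D)$ is a very general log Calabi--Yau surface of any deformation type and $n\geq 2$.
\end{enumerate}
\end{theorem}

Our test for nefness, Proposition \ref{prop:positivity}, comes from the theory of Bridgeland stability. It is a form of the positivity lemma of Bayer and Macr\`i \cite{BM14a}, which builds on \cite{AP06}, combined with the estimate for walls of higher rank from \cite{ABCH13} and \cite{B+16}. We prove it directly from Bogomolov's inequality, because we need it for families whose special members may be unstable. The new step is to show that every subscheme passes the test. We use $L$ itself as the polarization, and we control the possible destabilizing divisors $C$ by their successive adjoints $C+jK_Y$.

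Sections \ref{sec:background} and \ref{sec:tools} set up the notation and the test. Both theorems are proved in Section \ref{sec:proof}. Section \ref{sec:examples} makes the inequalities explicit for toric surfaces and for very general blowups of the plane. Section \ref{sec:motivations} gives some context and says what remains open.

\section{BACKGROUND}\label{sec:background}

We work over $\mathbb C$. From now on $Y$ is a smooth projective rational surface and $K=K_Y$. We call $Y$ \emph{anticanonical} if $|-K|\ne\emptyset$. For a smooth projective variety $X$, we write $N^1(X)$ for the real N\'eron--Severi space. A real class is \emph{effective} if it is a nonnegative combination of classes of prime divisors, and $\Nef^e(X)$ is the cone of classes which are nef and effective. Groups act on $N^1(X)$ through their images in $\mathrm{GL}(N^1(X))$.

For a divisor $A$ on $Y$ we have
\begin{equation}\label{eq:RR}
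\chi(A)=1+\tfrac12(A^2-K\cdot A),\qquad p_a(A)=\chi(A+K)=\chi(A)+K\cdot A .
\end{equation}

\begin{lemma}\label{lem:RR}
If $A$ is a nonzero effective divisor with $p_a(A)\ge1$, then $|A+K|\ne\emptyset$. If $K^2\geq 0$, then $h^0(-K)\ge1+K^2$.
\end{lemma}

\begin{proof}
Use \eqref{eq:RR}, noting that $h^2(A+K)=h^0(-A)=0$ and $h^2(-K)=h^0(2K)=0$.
\end{proof}

Given $L\in N^1(Y)$, the class $\sum \mathrm{pr}_i^*L$ on $Y^n$ descends to the symmetric product, and $L_n$ is its pullback to $Y^{[n]}$. If $L$ is nef, effective or big, then so is $L_n$. By Fogarty \cite{Fo73},
\[
N^1(Y^{[n]})=\{L_n \mid L\in N^1(Y)\}\oplus\mathbb R\delta .
\]
We put
\[
\lambda(L)=L_n-\delta .
\]
For a line bundle $L$, this is the first Chern class of the tautological bundle with fibers $H^0(L|_Z)$. Taking the determinant of $n$ independent sections shows that
\begin{equation}\label{eq:det}
\lambda(L)\text{ is effective if }h^0(L)\ge n.
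\end{equation}
Let $T$ be a smooth projective curve and $\gamma\colon T\to Y^{[n]}$ a morphism. Let $\mathcal Z\subset Y\times T$ be the corresponding family, and $z$ the pushforward of the cycle $[\mathcal Z]$ to $Y$. Then
\begin{equation}\label{eq:degree}
\deg\gamma^*\lambda(L)=L\cdot z+\chi(\OO_{\mathcal Z})-n\chi(\OO_T).
\end{equation}

\begin{lemma}\label{lem:necessary}
If $L_n-x\delta$ is nef, then $x\ge0$ and $L$ is nef. If $\lambda(L)$ is nef, then {\rm (A)} and {\rm (B)} hold.
\end{lemma}

\begin{proof}
A curve contracted by the Hilbert--Chow morphism shows that $x\ge0$. Fixing distinct points $y_1,\dots,y_{n-1}$ and letting one more point move gives a morphism
\begin{equation}\label{eq:slice}
\mathrm{Bl}_{y_1,\dots,y_{n-1}}Y\longrightarrow Y^{[n]},
\end{equation}
under which $L_n-x\delta$ pulls back to $L-x\sum E_i$. So $L$ is nef.

Now let $x=1$ and place the $y_i$ on a curve $C$. We get $L\cdot C\ge n-1$, and $L\cdot C\geq n$ if one of the $y_i$ is a singular point of $C$. Finally, let $C$ be smooth of genus $g\geq 1$, and put $c=L\cdot C-n+2\ge1$. Fixing $n-2$ points of $C$ gives a morphism $C\times C\to Y^{[n]}$. The pullback of $\lambda(L)$ is $c$ times the sum of the two fiber classes, minus the diagonal. Its square $2(c-1)^2-2g$ is nonnegative, so $c\ge2$.
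\end{proof}

\begin{definition}
A \emph{klt Calabi--Yau pair} is a projective $\mathbb Q$-factorial klt pair $(X,\Delta)$ with $\Delta\geq0$ and $K_X+\Delta\equiv0$.
\end{definition}

If $(Y,\Delta)$ is such a pair, then so is $(Y^{[n]},\Delta_n)$. Indeed, the quotient map from $Y^n$ to the symmetric product is \'etale in codimension one, and the Hilbert--Chow morphism is crepant.

\begin{definition}[see \cite{GHK15}]
A \emph{log Calabi--Yau surface} will mean a pair $(Y,D)$ in which $D\in|-K|$ is a singular normal crossing divisor. It has \emph{split mixed Hodge structure} if each line bundle on $Y$ of degree zero on all components of $D$ is trivial on $D$. The \emph{monodromy group} $\Adm$ consists of the isometries of $\Pic(Y)$ that fix the classes of the components of $D$ and preserve the nef cone of a very general deformation of $(Y,D)$.
\end{definition}

If $(Y,D)$ is very general, then every negative curve on $Y$ is a component of $D$ or a $(-1)$-curve.

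\section{TOOLS}\label{sec:tools}

We first state the results that we quote.

\begin{theorem}[Bogomolov; {\cite[Theorem 3.4.1]{HL10}}]\label{thm:Bog}
A torsion-free sheaf $G$ on a smooth projective surface which is slope semistable for an ample class satisfies $\ch_2(G)\le c_1(G)^2/(2\rk G)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 0.2]{BDPP13}}]\label{thm:BDPP}
A divisor class on a smooth projective variety is pseudoeffective if it has nonnegative degree on the members of every covering family of curves.
\end{theorem}

\begin{theorem}[Totaro {\cite[Theorem 4.1]{T10}}; Li {\cite[Theorem 1.1]{Li22}}]\label{thm:surfaces}
A group $\Gamma$ has a rational polyhedral fundamental domain in $\Nef^e(Y)$ in each of the following cases:
\begin{enumerate}
\item $(Y,\Delta)$ is a klt Calabi--Yau pair and $\Gamma=\Aut(Y,\Delta)$;
\item $(Y,D)$ is a log Calabi--Yau surface with split mixed Hodge structure and $\Gamma=\Aut(Y,D)$;
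\item $(Y,D)$ is a very general log Calabi--Yau surface and $\Gamma=\Adm$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Looijenga {\cite[Proposition-Definition 4.1 and Application 4.14]{L14}}]\label{thm:Looijenga}
Let $\Lambda$ be a lattice and $\mathcal C\subset\Lambda_{\mathbb R}$ a nondegenerate open convex cone preserved by $\Gamma\subset\mathrm{GL}(\Lambda)$. Let $\mathcal C_+$ be the convex hull of $\overline{\mathcal C}\cap\Lambda_{\mathbb Q}$. Suppose that $\Gamma\cdot\Pi\supset\mathcal C$ for some rational polyhedral cone $\Pi\subset\mathcal C_+$. Then $\Gamma\cdot\Pi=\mathcal C_+$, and $\Gamma$ has a rational polyhedral fundamental domain in $\mathcal C_+$.
\end{theorem}

Next we prove the test for nefness. For the rest of this section, fix rational classes $H$ and $P$ on $Y$ with $H$ ample, $H\cdot P>0$ and $P^2>2n$. Put
\[
\alpha=H\cdot P,\qquad \beta=\sqrt{H^2\,(P^2-2n)}.
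\]
The Hodge index theorem gives $\beta<\alpha$. We assume that
\begin{equation}\label{eq:wall}
3\beta\ge\alpha .
\end{equation}
Degrees, slopes $\mu$ and Harder--Narasimhan filtrations are taken with respect to $H$. For a coherent sheaf $F$, let
\[
\nu(F)=\ch_2(F)+P\cdot c_1(F)+n\rk F .
\]
This is additive in exact sequences. For a finite subscheme $W$ of length $|W|$ and a divisor $C$,
\begin{equation}\label{eq:rankone}
\nu(I_W(-C))=n-|W|-P\cdot C+\tfrac12C^2 .
\end{equation}

\begin{definition}
A subscheme $Z\in Y^{[n]}$ is \emph{$(H,P)$-semistable} if $\nu(J)\le0$ for every nonzero subsheaf $J\subset I_Z$ with $\deg J>-\alpha+\beta$.
\end{definition}

Such a subsheaf has the form $J=I_W(-C)$, with $C\geq0$ and $H\cdot C<\alpha-\beta\le 2\alpha/3$. If $C=0$, then $W\supset Z$ and so $\nu(J)\le0$. Thus only nonzero $C$ need to be checked.

\begin{lemma}\label{lem:Bog}
If $G$ is torsion-free and semistable, and $|\mu(G)+\alpha|\le\beta$, then $\nu(G)\le0$.
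\end{lemma}

\begin{proof}
Let $\xi=c_1(G)/\rk G$. Theorem \ref{thm:Bog} and the Hodge index theorem give
\[
\frac{2\nu(G)}{\rk G}\le(P+\xi)^2-(P^2-2n)\le\frac{(\alpha+\mu(G))^2-\beta^2}{H^2}\le0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sub}
Let $Z_1,\dots,Z_s$ be $(H,P)$-semistable, and let $f\colon F\to\bigoplus I_{Z_i}$ be a map from a torsion-free sheaf, with kernel $R$. If $\mu_{\min}(F)>-\alpha\ge\mu_{\max}(R)$, then $\nu(F)\le0$. (A condition on the slopes of the zero sheaf is vacuous.)
\end{lemma}

\begin{proof}
First let $s=1$. We use induction on the rank of $F$, and may assume $F\neq0$.

Suppose that the last Harder--Narasimhan quotient $G$ of $F$ has slope at most $-\alpha+\beta$. Then $\nu(G)\le0$ by Lemma \ref{lem:Bog}, and the induction hypothesis applies to $\ker(F\to G)$. So we may assume that $\mu_{\min}(F)>-\alpha+\beta$. If $R=0$, the claim now holds by definition.

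Let $R\neq0$, and let $G$ be its maximal destabilizing subsheaf. If $\mu(G)\geq-\alpha-\beta$, then again $\nu(G)\le0$. The sheaf $F/G$ is an extension of $f(F)$ by $R/G$, hence torsion-free, and the induction hypothesis applies to $F/G\to I_{Z_1}$.

There remains the case $\mu_{\max}(R)<-\alpha-\beta$. Put $r=\rk R\geq1$. The slopes show that $R\neq F$, so $\rk F=r+1$. Since $\deg f(F)\le0$,
\[
-(r+1)(\alpha-\beta)<\deg F\le\deg R<-r(\alpha+\beta).
\]
Thus $(2r+1)\beta<\alpha$, contrary to \eqref{eq:wall}.

Now let $s>1$. Let $F'$ be the step of the Harder--Narasimhan filtration of $\ker(F\to I_{Z_s})$ formed by the factors of slope greater than $-\alpha$. Both $F'\to\bigoplus_{i<s}I_{Z_i}$ and $F/F'\to I_{Z_s}$ satisfy the hypotheses of the lemma. We conclude by induction on $s$.
\end{proof}

\begin{proposition}\label{prop:positivity}
Let $\gamma\colon T\to Y^{[n]}$ be a morphism from a smooth projective curve. If $\gamma(\tau)$ is $(H,P)$-semistable for infinitely many $\tau\in T$, then $\deg\gamma^*\lambda(P+\tfrac12K)\ge0$.
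\end{proposition}

\begin{proof}
Let $\mathcal Z$ and $z$ be as in \eqref{eq:degree}, and let $p$ and $q$ be the projections of $Y\times T$ to $Y$ and $T$. Choose an integer $h>n/\alpha$ such that $hH$ is very ample, and put $e=hH\cdot z$. Choose a line bundle $M$ on $T$ of degree at least $2g(T)+e$ with $R^1p_*(I_{\mathcal Z}\otimes q^*M)=0$. Put $V=H^0(T,M)$ and
\[
F=p_*(I_{\mathcal Z}\otimes q^*M)\subset V\otimes\OO_Y .
\]
The complex $Rp_*(\OO_{\mathcal Z}\otimes q^*M)$ has rank zero, first Chern class $z$, and Euler characteristic $\chi(\OO_{\mathcal Z})+n\deg M$. By Riemann--Roch, its $\ch_2$ is this Euler characteristic plus $\frac12K\cdot z$. Since $\dim V=\chi(\OO_T)+\deg M$, formula \eqref{eq:degree} gives
\[
\nu(F)=n\chi(\OO_T)-\chi(\OO_{\mathcal Z})-(P+\tfrac12K)\cdot z=-\deg\gamma^*\lambda(P+\tfrac12K).
\]
Evaluation at more than $\deg M$ points of $T$ embeds $F$ in a direct sum of ideal sheaves of $(H,P)$-semistable subschemes. By Lemma \ref{lem:sub}, it is enough to prove that $\mu_{\min}(F)>-\alpha$.

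Let $Q$ be a nonzero torsion-free quotient of $F$, and take a general curve $B\in|hH|$. Then $B$ is smooth and $Q|_B$ is locally free. The scheme $\mathcal Z$ is finite and flat over $T$, hence Cohen--Macaulay. The divisor $B\times T$ meets $\mathcal Z_{\mathrm{red}}$ transversally at smooth points. So $S=\mathcal Z\cap(B\times T)$ is finite of length $e$, and its length at each point is the multiplicity of the component of $\mathcal Z$ through that point. In particular, the part $S_\tau$ of $S$ supported over a point $\tau\in T$ has length $e_\tau\le n$. The vanishing of $R^1p_*$ gives
\[
F|_B=p_*(I_{S}\otimes q^*M)\subset V\otimes\OO_B,
\]
where $I_S$ is the ideal of $S$ in $B\times T$.

If $S$ is empty, $F|_B$ is trivial. Otherwise, for each $\tau\in q(S)$, let $\Theta_\tau$ be the divisor $p_*[S_\tau]$ on $B$, which has degree $e_\tau$. Let $V_\tau\subset V$ consist of the sections that vanish to order at least $e_\sigma$ at every $\sigma\ne\tau$. Since $S_\tau\subset\Theta_\tau\times T$, we have
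\[
V_\tau\otimes\OO_B(-\Theta_\tau)\subset F|_B.
\]
The spaces $V_\tau$ span $V$, because $\deg M\ge2g(T)+e$. In both cases, then, $Q|_B$ is generically generated by line bundles of degree at least $-n$. Hence $h\mu(Q)\ge-n$, and $\mu(Q)>-\alpha$.
\end{proof}

\section{PROOF OF THE THEOREMS}\label{sec:proof}

Let $L$ be a class satisfying (A) and (B). Throughout this section we write
\[
\ell=L^2,\qquad d=-K\cdot L,\qquad k=-K^2 .
\]
A nonzero effective divisor which is not a curve has $L$-degree at least $2(n-1)\ge n$. Therefore
\begin{equation}\label{eq:genusone}
L\cdot A\ge n\quad\text{for every nonzero effective divisor $A$ with }p_a(A)\ge1 .
\end{equation}
In particular $d\ge n$ if $Y$ is anticanonical, which is the case when $k\le0$. We put
\[
t=\begin{cases}\max(n-1,\,n-d)&\text{if }k=1,\\ n-1&\text{otherwise.}\end{cases}
\]
Thus $t\geq n-1$ always, and $t+d\ge n$ when $k=1$.

\begin{lemma}\label{lem:adjoint}
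Suppose that $Y$ has Picard number at least three and that $d\ge0$.
\begin{enumerate}
\item The class $L+tK$ is nef.
\item We have $\ell\ge td$ and $\ell\ge kt^2+2td$. If $k\le0$, then $d\ge-kt$.
\item If $n\ge3$, then $\ell\ge n^2-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $L$ is nef, the cone theorem reduces us to showing that $L\cdot E\ge t$ for every $(-1)$-curve $E$. By (A) we have $L\cdot E\geq n-1$. If $k=1$, then $\chi(E-K)=p_a(E-K)=1$ and $h^2(E-K)=h^0(2K-E)=0$. So $E-K$ is the class of a nonzero effective divisor, and \eqref{eq:genusone} gives $L\cdot E\ge n-d$.

(2) These inequalities say that $L+tK$ has nonnegative intersection with $L$, with itself, and with an anticanonical divisor.

(3) Note that $2(n-1)^2\ge n^2-1$. If $k\ge2$, then $\ell\geq 2t^2$. If $k\le-2$, then $\ell\ge td\ge2t^2$. If $k$ is $0$ or $-1$, then $d\geq n$, so $\ell\ge2n(n-1)-(n-1)^2=n^2-1$. If $k=1$, then $\ell\ge t(t+2d)=(t+d)^2-d^2$. The first expression is at least $n^2-1$ when $d\ge1$, and the second is at least $n^2-1$ when $d\le1$.
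\end{proof}

The next two lemmas bound the genus of an effective divisor in terms of its degree.

\begin{lemma}\label{lem:chain}
Suppose that $k\ge1$ and $d\ge0$. Let $A$ be an effective divisor with $\chi(A)\ge2$, and put $u=\lfloor L\cdot A/t\rfloor$. Then
\[
\chi(A)\le\sum_{i\ge0}\max(u-ik,\,0).
\]
\end{lemma}

\begin{proof}
Put $A_j=A+jK$ and $a_j=-K\cdot A_j=a_0+jk$. By \eqref{eq:RR}, $\chi(A_{j+1})=\chi(A_j)-a_j$. Since $a_j\to\infty$, there is a least $s\ge0$ with $\chi(A_{s+1})\le0$.

No $A_j$ is linearly trivial. Otherwise $a_i<0$ for all $i<j$, which gives $\chi(A)\le\chi(A_j)=1$. So Lemma \ref{lem:RR} shows inductively that $|A_j|\neq\emptyset$ for $0\le j\le s$. Since $L+tK$ is nef and $d\geq0$, we have $ta_s\le L\cdot A_s\le L\cdot A$. Hence $a_s\le u$, and
\[
\chi(A)\le a_s+a_{s-1}+\dots+a_0\le\sum_{i=0}^s(u-ik).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:key}
Suppose that $Y$ has Picard number at least three. Assume that $n\ge3$ and $d\ge0$, or that $n=2$ and $d\ge2$. If $C$ is a nonzero effective divisor with $L\cdot C<\frac23(\ell+\frac d2)$, then
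\[
\varphi(C):=L\cdot C+1-p_a(C)\ge n .
\]
\end{lemma}

\begin{proof}
Let $g=p_a(C)$. If $g\le0$, use $L\cdot C\ge n-1$. If $g=1$, use \eqref{eq:genusone}.

Now let $g\ge2$. By Lemma \ref{lem:RR} there is a divisor $A\in|C+K|$, and $\chi(A)=g$. Put $y=L\cdot A=L\cdot C-d$, so that $0\le y<2\ell/3$. The Hodge index theorem gives $A^2\le y^2/\ell\le2y/3$, and Lemma \ref{lem:adjoint}(1) gives $-K\cdot A\le y/t$. Since $2(g-1)=A^2-K\cdot A$,
\begin{equation}\label{eq:phi}
\varphi(C)=d+y+1-g\ \ge\ d+\Bigl(\frac23-\frac1{2t}\Bigr)y .
\end{equation}
This proves the lemma if $d\ge n$.

Suppose that $d<n$. Then $n\ge3$, so $t\ge2$. Also $Y$ is not anticanonical, so $k\ge1$. Put $u=\lfloor y/t\rfloor$. Since $g\ge2$, Lemma \ref{lem:chain} gives $u\ge2$. There are five cases. In the first two we use the inequality in \eqref{eq:phi}, and in the others we use Lemma \ref{lem:chain}.
\begin{enumerate}
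\item If $u\ge4$, then $\varphi(C)\ge\frac83t-2\ge t+1$.
\item If $u=3$ and $k=1$, then $\varphi(C)\ge d+2t-\frac32\ge t+d$.
\item If $u=3$ and $k\ge2$, then $g\le4$, so $\varphi(C)\ge3t-3\ge t+1$.
\item If $u=2$ and $k=1$, then $g\le3$, so $\varphi(C)\ge d+2t-2\ge t+d$.
\item If $u=2$ and $k\ge2$, then $g\le2$, so $\varphi(C)\ge2t-1\ge t+1$.
\end{enumerate}
In each case the last quantity is at least $n$.
\end{proof}

\begin{theorem}\label{thm:nef}
Suppose that $L$ satisfies {\rm (A)} and {\rm (B)}. If $n\ge3$ and $d\ge0$, or if $n=2$ and $d\ge2$, then $\lambda(L)$ is nef.
\end{theorem}

\begin{proof}
First let $Y$ be $\PP^2$ or a Hirzebruch surface. There is a very ample class $A$ of degree one on the primitive generators of the cone of curves, and $L-(n-1)A$ is nef. The sections of $(n-1)A$ restrict surjectively to every subscheme of length $n$, so $\lambda((n-1)A)$ is globally generated. Hence $\lambda(L)$ is nef.

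Now let the Picard number be at least three. By Lemma \ref{lem:adjoint} we have $\ell>0$, so $L$ is ample by the Nakai criterion for real classes \cite{CP90}. For $\varepsilon>0$, every class $L'$ close to $(1+\varepsilon)L$ has $L'-L$ ample, and thus satisfies (A) and (B). We can choose such an $L'$ rational and satisfying the hypothesis on $d$. As the nef cone is closed, we may assume that $L$ is rational.

We apply Proposition \ref{prop:positivity} with
\[
H=L,\qquad P=L-\tfrac12K .
\]
Then $\alpha=\ell+d/2$ and $P^2=\ell+d-k/4$. Using $0\leq d\le\ell$, we find
\[
9\ell(P^2-2n)-\alpha^2=\ell\bigl(8\ell+8d-\tfrac94k-18n\bigr)-\tfrac14d^2\ \ge\ \tfrac14\ell\,(32\ell+31d-9k-72n).
\]
The last bracket is nonnegative, by Lemma \ref{lem:adjoint}:
\begin{itemize}
\item If $n\ge3$, then $\ell\ge4k$, so $32\ell-9k\ge29\ell\ge29(n^2-1)\ge72n$.
\item If $n=2$ and $k\ge-2$, then $\ell\ge2d+k$, and the bracket is at least $95d+23k-144\ge0$.
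\item If $n=2$ and $k\le-3$, then $\ell\ge d\ge3$, and the bracket is at least $189-144$.
\end{itemize}
So $P^2>2n$, and \eqref{eq:wall} holds.

Let $C$ be a nonzero effective divisor with $L\cdot C<2\alpha/3$. By adjunction, $P\cdot C-\frac12C^2=\varphi(C)$. So \eqref{eq:rankone} and Lemma \ref{lem:key} give $\nu(I_W(-C))\le0$ for every $W$. Therefore every $Z\in Y^{[n]}$ is $(H,P)$-semistable. By Proposition \ref{prop:positivity}, the class $\lambda(P+\frac12K)=\lambda(L)$ has nonnegative degree on every curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Lemma \ref{lem:necessary} and Theorem \ref{thm:nef}. A class satisfying (A) and (B) is nef, so $d\ge0$ if $-K$ is pseudoeffective. If $Y$ is anticanonical, then $d\ge n$ by \eqref{eq:genusone}. Finally, a nef class on $Y^{[n]}$ is either $L_n$ with $L$ nef, or a positive multiple of some $\lambda(L)$.
\end{proof}

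For anticanonical surfaces, most of the inequalities are redundant.

\begin{corollary}\label{cor:anticanonical}
Let $Y$ be anticanonical of Picard number at least three, and let $n\ge2$. Then $L_n-x\delta$ is nef if and only if $x\ge0$, the class $L$ is nef, and
\[
-K\cdot L\ge nx,\qquad L\cdot C\ge(n-1)x\ \text{ for every curve $C$ with }C^2<0 .
\]
\end{corollary}

\begin{proof}
The conditions are necessary by Lemma \ref{lem:necessary} and \eqref{eq:genusone}. For the converse we may take $x=1$. The class $L+(n-1)K$ is nef by the cone theorem. A smooth rational curve $C$ with $C^2\ge0$ has $-K\cdot C\ge2$, so $L\cdot C\ge2(n-1)$. This proves (A). For any curve which is not smooth and rational, $|C+K|\neq\emptyset$, so $L\cdot C\ge-K\cdot L\ge n$. This proves (B).
\end{proof}

To treat the nef effective cone, we need to know that the nef classes we have found are effective.

\begin{proposition}\label{prop:effective}
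Assume \eqref{eq:hyp}. If $L$ is a rational class and $\lambda(L)$ is nef, then $\lambda(L)$ is effective.
\end{proposition}

\begin{proof}
In Picard number at most two, this follows from the first paragraph of the proof of Theorem \ref{thm:nef}. So assume that the Picard number is at least three.

\smallskip\noindent\textbf{Case $n=2$.} If $K^2\ge1$, then $h^0(-K)\ge2$, so $\lambda(-K)$ is effective by \eqref{eq:det}. The rational class $L+K$ is nef. It is effective by Riemann--Roch, as $Y$ is anticanonical. Hence $\lambda(L)=\lambda(-K)+(L+K)_2$ is effective.

If $K^2\le0$, then $\ell\ge2d\ge4$. The blowup of the diagonal in $Y\times Y$ is a double cover of $Y^{[2]}$, and $\delta$ pulls back to its exceptional divisor. The Segre classes of the diagonal, together with $c_2(Y)=12-K^2$, give
\begin{equation}\label{eq:volume}
\lambda(L)^4=3\ell^2-12\ell+4d+6-K^2 .
\end{equation}
This is positive, so $\lambda(L)$ is big.

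\smallskip\noindent\textbf{Case $n\ge3$.} Here $\ell\ge n^2-1>9n/4$. Take $H=L$ and $P=(1-\varepsilon)L$, where $\varepsilon$ is rational, $0<\varepsilon<1/(2n)$, and $(1-\varepsilon)^2\ell\ge9n/4$. The last condition is \eqref{eq:wall}.

Let $Z$ consist of $n$ very general points. Then a divisor $C\geq0$ contains at most $h^0(C)-1$ of them. Suppose that $Z$ is not $(H,P)$-semistable. There is then a subsheaf $J=I_W(-C)\subset I_Z$ with $\nu(J)>0$, where $y=L\cdot C$ lies in $[n-1,\,2\ell/3]$.

We claim that $h^0(C)\ge n$. Otherwise at least two points of $Z$ lie off $C$, so $|W|\ge2$. The Hodge index theorem then gives
\[
\nu(J)\le n-2-(1-\varepsilon)y+\frac{y^2}{2\ell}\le n-2-(1-\varepsilon)(n-1)+\frac12<0,
\]
a contradiction. In the second step we used that the expression decreases in $y$ on the given interval, and that $\ell\ge(n-1)^2$. This proves the claim, so $\lambda(C)$ is effective.

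Next, $\nu(J)>0$ implies $(P-C)^2>P^2-2n>0$. Also $H\cdot(P-C)>0$. Thus $P-C$ is big, and so is $L-C$. Hence $\lambda(L)=\lambda(C)+(L-C)_n$ is effective.

We may therefore assume that every very general $Z$ is $(H,P)$-semistable. A curve in $Y^{[n]}$ through one very general point passes through infinitely many. By Proposition \ref{prop:positivity} and Theorem \ref{thm:BDPP}, the class $\lambda(P+\frac12K)$ is pseudoeffective. Since $\varepsilon L-\frac12K$ is big, so is
\[
\lambda(L)=\lambda(P+\tfrac12K)+(\varepsilon L-\tfrac12K)_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
In all three cases \eqref{eq:hyp} holds. Let $\Gamma$ be the corresponding group in Theorem \ref{thm:surfaces}, and let $\Pi\subset\Nef^e(Y)$ be a rational polyhedral fundamental domain. Let $\Gamma$ act on $N^1(Y^{[n]})$, fixing $\delta$.

This action preserves $\Nef(Y^{[n]})$. In cases (1) and (2) it is induced by automorphisms. In case (3), the group $\Adm$ fixes $K$ and the components of $D$, and permutes the extremal rays of the closed cone of curves. So it permutes the classes of the negative curves, and Corollary \ref{cor:anticanonical} applies. (In Picard number at most two, use instead that only the primitive generators of the cone of curves impose conditions.)

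Consider the cone
\[
\widetilde\Pi=\{L_n-x\delta\in\Nef(Y^{[n]})\mid L\in\Pi\}.
\]
Let $v_1,\dots,v_s$ be integral generators of $\Pi$. They are nef, so each curve $C$ gives a vector $(v_1\cdot C,\dots,v_s\cdot C)\in\mathbb Z_{\geq0}^s$. By Dickson's lemma, every subset of $\mathbb Z_{\geq 0}^s$ has only finitely many minimal elements for the componentwise order. Apply this to the curves in (A), and separately to those in (B). For $L\in\Pi$, finitely many of the inequalities in Theorem \ref{thm:main} then imply all the others. So $\widetilde\Pi$ is rational polyhedral.

Its rational generators are effective. For those with $x=0$ this holds because $\Pi\subset\Nef^e(Y)$, and for the others it is Proposition \ref{prop:effective}. The same argument applies to every translate of $\widetilde\Pi$.

Conversely, let $L_n-x\delta$ be nef and effective. Pull it back along \eqref{eq:slice} for general points $y_i$, and push it forward to $Y$. This shows that $L$ is effective, so $L\in\Nef^e(Y)=\Gamma\cdot\Pi$. Therefore
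\[
\Nef^e(Y^{[n]})=\Gamma\cdot\widetilde\Pi .
\]
Distinct translates of $\widetilde\Pi$ have disjoint interiors, since those of $\Pi$ do. So $\widetilde\Pi$ is a fundamental domain for $\Gamma$, which proves (3).

In cases (1) and (2), Theorem \ref{thm:Looijenga} for $\Gamma$ and the ample cone $\mathcal C$ shows that $\Nef^e(Y^{[n]})=\mathcal C_+$. Applying it again, to the full automorphism group of the pair, finishes the proof.
\end{proof}

\section{NEW EXAMPLES OF NEF CONES}\label{sec:examples}

\subsection*{Toric surfaces}

\begin{corollary}
Let $Y$ be a smooth projective toric surface and $n\ge2$. Then $L_n-\delta$ is nef if and only if $L\cdot C\ge n-1$ for every torus-invariant curve $C$.
\end{corollary}

\begin{proof}
The invariant curves generate the monoid of effective divisor classes, which gives (A). There are at least three of them, so $-K\cdot L\ge3(n-1)\geq n$. Then (B) follows from Lemma \ref{lem:RR}.
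\end{proof}

\subsection*{Very general blowups of the plane}

Let $Y$ be the blowup of $\PP^2$ at $r\ge10$ very general points, with exceptional curves $E_1,\dots,E_r$ and line class $E_0$. This surface is not anticanonical. A class $L=m_0E_0-\sum_{i\geq1} m_iE_i$ is \emph{standard} if
\[
m_1\ge\dots\ge m_r\ge0\quad\text{and}\quad m_0\ge m_1+m_2+m_3.
\]
Every ample class becomes standard after a sequence of quadratic transformations.

\begin{corollary}
Let $n\ge3$, and let $L$ be standard with $3m_0\ge m_1+\dots+m_r$. Then $L_n-\delta$ is nef if and only if
\[
m_r\ge n-1\quad\text{and}\quad 3m_0-m_1-\dots-m_9\ge n .
\]
For $r\ge11$, the first inequality implies the second.
\end{corollary}

\begin{proof}
The last statement is clear. Necessity follows from Lemma \ref{lem:necessary}, applied to $E_r$ and to the cubic through the first nine points.

For sufficiency, recall that a standard class $L$ with $K\cdot L\leq0$ is nef. To see this, specialize the points to a smooth cubic, with strict transform $D$. Then $L$ is a nonnegative combination of the nef classes $E_0$, $E_0-E_1$, $2E_0-E_1-E_2$ and the curves $D,E_1,\dots,E_r$, and it is nonnegative on each of these curves. In particular, both $L$ and $L+m_rK$ are nef.

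A smooth rational curve $C\subset Y$ has $C^2\ge-1$ by \cite{dF05}, so $-K\cdot C\ge1$. Hence $L\cdot C\ge m_r$, which proves (A).

Let $C$ be any other curve. By Lemma \ref{lem:RR} there is a largest $s\ge1$ with $|C+sK|\neq\emptyset$. Take $A\in|C+sK|$. We have $A\neq0$, since $-K$ has negative degree on the nef class $rE_0-3\sum_{i\geq1} E_i$. As $|A+K|=\emptyset$, all components of $A$ are smooth rational curves. If $A$ is not a $(-1)$-curve, then $-K\cdot A\ge2$, and so $L\cdot C\ge L\cdot A\ge2m_r\ge n$.

Suppose that $A$ is a $(-1)$-curve. By Nagata \cite{N60}, contracting $A$ gives the blowup of the plane at $r-1$ very general points. The image of $C$ is a multiple of its anticanonical class, so the argument just given forces $r=10$. Then
\[
L\cdot C\ge L\cdot A-K\cdot L\ge m_{10}-K\cdot L=3m_0-m_1-\dots-m_9\ge n.
\]
This proves (B).
\end{proof}

\begin{remark}\label{rem:sharp}
For $n=2$, Theorem \ref{thm:main} is false under the weaker assumption $K\cdot L\le0$. Blow up eleven very general points and take $L=4E_0-2E_1-E_2-\dots-E_{11}$, so that $K\cdot L=0$ and $L^2=2$. A dimension count shows that $|L|$ is a pencil all of whose members are reduced and irreducible. On any other curve $C$ it cuts out a pencil, so $L\cdot C\ge1$, with equality only if $C\simeq\PP^1$. Thus (A) and (B) hold for $n=2$. However, \eqref{eq:volume} gives $\lambda(L)^4=-4$, so $\lambda(L)$ is not nef.
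\end{remark}

\section{MOTIVATIONS}\label{sec:motivations}

Hilbert schemes turn a Calabi--Yau surface pair into Calabi--Yau pairs of every even dimension, so they are a natural test of the cone conjecture. For a K3 surface, the nef cone of the Hilbert scheme is governed by the arithmetic of the Mukai lattice (Bayer--Macr\`i \cite{BM14b}). There the conjecture can require automorphisms that do not come from the surface. The proof of Theorem \ref{thm:cone} shows that this does not happen for the rational surfaces considered here. The automorphisms of the surface, or its monodromy, always suffice.

\begin{remark}
Two related questions are not settled in this paper. The first is the cone conjecture for the movable cone of $Y^{[n]}$. The second is the case $n=2$ of Theorem \ref{thm:cone}(1) when $|-K_Y|$ is empty, as it is for Coble surfaces. In that case Theorem \ref{thm:main} describes the nef classes $L_2-\delta$ only for $K_Y\cdot L\le-2$.
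\end{remark}

\end{document}
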